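\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[text={15cm,21cm},centering]{geometry}

\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\Sii}{{\Sigma_1^1}}
\newcommand{\qo}{\sqsubseteq}
\newcommand{\qcomp}{\qo_{\mathrm{comp}}}
\newcommand{\qlin}{\qo_{\mathrm{lin}}}
\newcommand{\qLip}{\qo_{\mathrm{Lip}}}
\newcommand{\qcrs}{\qo_{\mathrm{crs}}}
\newcommand{\ilin}{\cong_{\mathrm{lin}}}
\newcommand{\iLip}{\cong_{\mathrm{Lip}}}
\newcommand{\iuni}{\cong_{\mathrm{uni}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ban}{\operatorname{Ban}}
\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rest}{{\restriction}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

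\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\title{On $\Sigma_1^1$-completeness of isomorphism of\\ non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove in ZFC that isomorphism of Banach spaces of density $\kappa$
  is a $\Sii$-complete equivalence relation for every uncountable
  $\kappa=\kappa^{<\kappa}$. So is Lipschitz isomorphism, and
  isomorphic, complemented and Lipschitz embeddability are
  $\Sii$-complete quasi-orders. This extends the theorem of Ferenczi,
  Louveau and Rosendal to non-separable spaces. The proof assigns to
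  every infinite graph, of any cardinality, a superreflexive space
  whose Lipschitz structure determines the graph up to
  bi-embeddability. A further consequence is a characterization of
  Vop\v{e}nka's principle by isomorphic embeddings of Banach spaces.

  For uniform homeomorphism we obtain $\Sii$-completeness under $V=L$,
  provided that $\kappa$ is not the successor of a cardinal of countable
  cofinality.
\end{abstract}

\section{Introduction}

This paper is about the classification of Banach spaces of a fixed
uncountable density $\kappa$, as measured by generalized descriptive set
theory~\cite{FHK}. Such a space can be coded by a point of $2^\kappa$.
The usual notions of equivalence and embedding then become $\Sii$
relations, and they can be compared by Borel reducibility. A $\Sii$
equivalence relation or quasi-order of the greatest possible complexity
is called $\Sii$-complete. The definitions are recalled in
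Section~\ref{sec:prelim}.

For separable spaces the problem was solved by Ferenczi, Louveau and
Rosendal~\cite{FLR}, who showed that isomorphism, Lipschitz isomorphism
and (complemented) bi-embeddability are complete analytic equivalence
relations. The non-separable problem was taken up by Andretta and Motto
Ros~\cite{AMR}. They reduced isomorphism and embeddability of graphs of
size $\kappa$ to linear isometry and linear isometric embeddability of
Banach spaces of density $\kappa$. By a theorem of Calderoni,
Mildenberger and Motto Ros~\cite{CMM} it follows that linear isometric
embeddability is $\Sii$-complete when $\kappa=\kappa^{<\kappa}>\omega$;
see also the survey \cite[Thm~5.9]{MR}.

These results leave open the complexity of isomorphism. The spaces used
in \cite{AMR} are renormings of $c_0(\kappa)$, so they are all isomorphic.
The method of \cite{FLR} tells spaces apart by the set of $p$ for which
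they contain $\ell_p$, and for large $\kappa$ there are too few
invariants of this kind. Non-separable spaces which do not embed
isomorphically into given ones have been constructed in connection with
universality problems, for instance in \cite{Dz,BMR}, but we know of no
earlier completeness theorem for isomorphism in an uncountable density.
For Lipschitz maps there is the further difficulty that the usual
linearization by differentiation needs a separable domain.

We construct for every infinite graph $A$ a superreflexive space $X_A$
of density $|A|$ with a $1$-unconditional basis
(Theorem~\ref{thm:main}). It satisfies
\begin{equation}\label{eq:first}
  A\text{ embeds into }B\iff X_A\qlin X_B\iff X_A\qLip X_B,
\end{equation}
where $\qlin$ and $\qLip$ are isomorphic and Lipschitz embeddability.
For the corresponding notions of isomorphism we get
\begin{equation}\label{eq:second}
  A\text{ and }B\text{ are bi-embeddable}\iff X_A\ilin X_B\iff X_A\iLip X_B.
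\end{equation}
No assumption on the cardinalities is needed here. Our main result
follows: for every $\kappa=\kappa^{<\kappa}>\omega$, all four of these
relations are $\Sii$-complete on Banach spaces of density $\kappa$
(Theorem~\ref{thm:complete}). Since \eqref{eq:first} also compares
graphs of different sizes, it shows that a proper class of pairwise
non-embeddable Banach spaces exists exactly when Vop\v{e}nka's principle
fails (Corollary~\ref{cor:VP}).

The space $X_A$ is a sum of blocks attached to pairs of finite tuples
from $A$. The norm of a block records the isomorphism type of the pair,
and the norm of the sum records which pairs have a tuple in common. A
Lipschitz embedding of $X_A$ into $X_B$ has to respect a fixed
proportion of this information. From this we extract, for every finite
$F\subseteq A$, a non-empty finite list of embeddings of $F$ into $B$.
The lists are closed under restriction, so compactness gives an
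embedding of $A$.

Several ingredients have earlier sources. Blocks are distinguished by
converging exponents and rapidly growing dimensions, a device which goes
back to Figiel~\cite{Fig}; coding by exponents is also the basis of
\cite{FLR}. In place of differentiation we use the concentration
argument of Kalton and Randrianarivony~\cite{KR}, which we apply both to
vectors and to weights on partial embeddings. Passing from short lists
of local solutions to a global solution is a theme of the work of Barto
and Kozik~\cite{BK} on finite constraint satisfaction problems.

In Section~\ref{sec:uniform} we turn to uniform homeomorphism and coarse
Lipschitz embeddability. If $\lambda^\omega<\kappa$ for all
$\lambda<\kappa$, we reduce to them equality and inclusion modulo a
non-stationary ideal. A theorem of Hyttinen, Kulikov and
Moreno~\cite{HKM} then makes both relations $\Sii$-complete in $L$
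(Corollary~\ref{cor:L}). We do not know whether these two relations are
$\Sii$-complete in ZFC.

\section{Preliminaries and Definitions}
\label{sec:prelim}

Banach spaces are real. Structures are infinite and have a finite
relational vocabulary, unless we say otherwise. We write $A\qo B$ if $A$
is isomorphic to a substructure of $B$, and $A\approx B$ if
$A\qo B\qo A$. A \emph{partial embedding} is an isomorphism between a
finite substructure of $A$ and a substructure of $B$. We fix a
non-principal ultrafilter $\V$ on $\omega$ and denote the ultrapower
$B^\omega/\V$ by $B^*$.

Whenever Borel or $\Sii$ sets are mentioned, we assume
$\kappa=\kappa^{<\kappa}>\omega$. A basic open subset of $2^\kappa$ or
$\kappa^\kappa$ is obtained by fixing fewer than $\kappa$ coordinates.
Closing these sets under complements and unions of size $\kappa$ gives
the Borel sets, and the $\Sii$ sets are the projections of Borel sets
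along $\kappa^\kappa$. A \emph{reduction} of a binary relation $Q$ to a
binary relation $Q'$ is a map $\Phi$ with
$x\mathrel{Q}y\iff\Phi(x)\mathrel{Q'}\Phi(y)$. A $\Sii$ quasi-order is
\emph{$\Sii$-complete} if all $\Sii$ quasi-orders have Borel reductions
to it, and likewise for equivalence relations. The symmetrization of a
$\Sii$-complete quasi-order is a $\Sii$-complete equivalence relation.

Structures with domain $\kappa$ in a given vocabulary are identified with
their atomic diagrams, and form a space $\Mod^\kappa\subseteq2^\kappa$.
Banach spaces are coded by the values of the norm on a dense set.

\begin{definition}\label{def:coding}
  Let $D$ be the vector space over $\mathbb Q$ with basis
  $(d_\alpha)_{\alpha<\kappa}$. Let $\Ban^\kappa$ be the set of seminorms
  $\rho$ on $D$ such that $\rho(d_\alpha-d_\beta)\ge1$ for
  $\alpha\ne\beta$. The space \emph{coded by} $\rho$ is the Hausdorff
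  completion of $(D,\rho)$. We identify $\rho$ with
  $\{(d,r)\in D\times\mathbb Q\mid\rho(d)<r\}$ and $D\times\mathbb Q$
  with $\kappa$, which makes $\Ban^\kappa$ a Borel subset of $2^\kappa$.
\end{definition}

The coded spaces have density $\kappa$. Conversely, in a Banach space of
density $\kappa$ a maximal $1$-separated set has size $\kappa$ and dense
rational span, so every such space has a code.

\begin{definition}[Relations]\label{def:relations}
  Let $X$ and $Y$ be Banach spaces, $K\ge1$ and $\varepsilon\ge0$. A map
  $f\colon X\to Y$ is a \emph{$(K,\varepsilon)$-embedding} if for all
  $x,x'\in X$
  $$\|x-x'\|-\varepsilon\le\|f(x)-f(x')\|\le K\|x-x'\|+\varepsilon.$$
  \begin{description}
  \item[Linear] $X\qlin Y$ if there is a linear $(K,0)$-embedding of $X$
    into $Y$ for some $K$. We write $X\qcomp Y$ if its range can be
    taken to be complemented, and $X\ilin Y$ if it can be taken to be
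    onto.
  \item[Lipschitz] $X\qLip Y$ if there is a $(K,0)$-embedding of $X$
    into $Y$ for some $K$, and $X\iLip Y$ if it can be taken to be onto.
  \item[Coarse Lipschitz] $X\qcrs Y$ if there is a
    $(K,\varepsilon)$-embedding of $X$ into $Y$ for some $K$ and
    $\varepsilon$.
  \item[Uniform] $X\iuni Y$ if there is a uniformly continuous bijection
    from $X$ to $Y$ with a uniformly continuous inverse.
  \end{description}
\end{definition}

A uniformly continuous map between Banach spaces is Lipschitz for large
distances \cite[Ch.~1]{BL}, so $X\iuni Y$ implies $X\qcrs Y\qcrs X$.

\begin{fact}\label{fact:analytic}
  The relations of Definition~\ref{def:relations} are $\Sii$ on
  $\Ban^\kappa$.
\end{fact}
\begin{proof}
  A uniformly continuous map between coded spaces is specified by
  choosing, for each $d\in D$, a sequence in $D$ which converges to the
  image of $d$ at rate $2^{-n}$. This is a point of $D^{D\times\omega}$,
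  a copy of $\kappa^\kappa$. Linearity, the metric inequalities, density
  of the range and being a left inverse of another such map are all
  expressed by quantifying over $D$ and over countable sets. Hence they
  are Borel conditions. For $\qcrs$ it suffices to quantify over maps
  from $D$ to $D$, since bounded perturbations only change
  $\varepsilon$.
\end{proof}

A \emph{sequence space} on a set $\Gamma$ is the completion of the
finitely supported functions $\Gamma\to\mathbb R$ under a norm in which
the unit vectors $\mathbf 1_\gamma$ have norm one and $|x|\le|y|$ implies
$\|x\|\le\|y\|$. Thus $(\mathbf 1_\gamma)_{\gamma\in\Gamma}$ is a
$1$-unconditional basis. The space is \emph{$r$-convex}, respectively
\emph{$r$-concave}, with constant $C$ if all finite families $(x_t)$
satisfy
$$\Big\|\Big(\sum|x_t|^r\Big)^{1/r}\Big\|\le C\Big(\sum\|x_t\|^r\Big)^{1/r},
\quad\text{resp.}\quad
\Big(\sum\|x_t\|^r\Big)^{1/r}\le C\Big\|\Big(\sum|x_t|^r\Big)^{1/r}\Big\|.$$
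When this is required only for disjointly supported families, the space
is said to have an \emph{upper}, respectively \emph{lower},
\emph{$r$-estimate}.

\begin{fact}[{\cite[1.f.7, 1.d.8 and 1.f.1]{LT}}]\label{fact:lattice}
  A Banach lattice with a lower $r$-estimate is $r'$-concave for all
  $r'>r$. A Banach lattice which is $p$-convex and $q$-concave for some
  $1<p\le2\le q<\infty$ has an equivalent uniformly convex norm, that
  is, it is superreflexive.
\end{fact}

\begin{definition}[Iterated limits]\label{def:lim}
  Suppose we are given an ultrafilter on a set $I$ and a linearly
  ordered set of variables ranging over $I$. Let $g$ be a bounded
  function of finitely many of the variables $s_1,\dots,s_N$, listed in
  increasing order, with values in a reflexive space. We put
  $$\Lim g=\lim_{s_1}\cdots\lim_{s_N}g(s_1,\dots,s_N),$$
  where each limit is a weak limit along the ultrafilter.
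\end{definition}

Adding variables on which $g$ does not depend has no effect on $\Lim g$.
The operation $\Lim$ is linear, commutes with bounded operators and
satisfies $\|\Lim g\|\le\Lim\|g\|$. For real-valued $g$ it is the limit
along the Fubini power of the ultrafilter. The words ``almost all'',
applied to tuples of variables, refer to this power.

\section{Reducing embeddability of structures to $\qLip$}
\label{sec:main}

All the results of the paper rest on the following theorem, whose proof
takes up this section.

\begin{theorem}\label{thm:main}
  To every infinite structure $A$ in a given finite relational
  vocabulary one can assign a superreflexive sequence space $X_A$ of
  density $|A|$ so that the following hold.
  \begin{enumerate}
  \item If $A\qo B$, then $X_A$ is linearly isometric to a
    $1$-complemented subspace of $X_B$.
  \item If $A\approx B$, then $X_A\ilin X_B$.
  \item If $X_A\qLip X_B$, then $A\qo B$.
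  \item If $X_A\qcrs X_B$, then $A\qo B^*$.
  \end{enumerate}
\end{theorem}

For tuples $a,b\in A^{<\omega}$ let $\tp(a,b)$ consist of their lengths
and the set of atomic formulas, equalities included, which are satisfied
by $a^\frown b$. There are countably many such types. Fix an injection
into $\{1,2,\dots\}$ of the set of quadruples $(m,i,j,\tau)$, where
$i,j<m<\omega$ and $\tau$ is a type.

\begin{definition}\label{def:outer}
  A \emph{cell} of $A$ is a tuple $c=(m,i,j,a,b)$ with $i,j<m<\omega$
  and $a,b\in A^{<\omega}$. Its \emph{position} is $(i,j)$, and its
  \emph{label} $n(c)$ is the number assigned to $(m,i,j,\tp(a,b))$. The
  set of cells is $\Cell(A)$. Every
  $\sigma=(a_0,\dots,a_{m-1},b_0,\dots,b_{m-1})\in(A^{<\omega})^{2m}$
  determines a \emph{grid of order $m$}, namely
  $$R_\sigma=\{(m,i,j,a_i,b_j)\mid i,j<m\}.$$
  For a finitely supported $u\colon\Cell(A)\to\mathbb R$ put
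  $$[u]=\sup\Big(\sum_t\|u\rest S_t\|_{3/2}^4\Big)^{1/4},$$
  where the supremum is over finite families of pairwise disjoint sets
  $S_t$, each contained in some grid. Let $Y_A$ be the sequence space on
  $\Cell(A)$ with the norm $\|u\|=\max\{\|u\|_2,[u]\}$.
\end{definition}

The cells of a grid have distinct labels. We have
$\|u\|_2\le\|u\|\le\|u\|_{3/2}$ for all $u$, and $\|u\|=\|u\|_{3/2}$ if
$u$ is supported on a grid.

Fix real numbers $1<p_1<p_2<\dots<3/2$, and then integers
$1=N_0\le N_1\le\cdots$ such that
\begin{equation}\label{eq:growth}
  N_{n-1}\,N_n^{1/p_{n+1}-1/p_n}\le2^{-n}\qquad(n\ge1).
\end{equation}

\begin{definition}\label{def:space}
  Let $Z_n$ be the $\ell_{p_n}$-sum of $N_n$ copies of $\ell_2$, realized
  as the sequence space on $\omega$ with the norm
  $$\|z\|_{Z_n}=\Big(\sum_{l<N_n}\Big(\sum_{k<\omega}z(l+kN_n)^2\Big)^{p_n/2}\Big)^{1/p_n}.$$
  For a finitely supported $x\colon\Cell(A)\times\omega\to\mathbb R$
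  define $\Psi(x)\in Y_A$ by
  $$\Psi(x)(c)=\|x(c,\cdot)\|_{Z_{n(c)}}.$$
  Let $X_A$ be the sequence space on $\Cell(A)\times\omega$ with the norm
  $\|x\|=\|\Psi(x)\|$. On both $X_A$ and $Y_A$, let $P_n$ be the
  restriction to the cells with label $n$.
\end{definition}

The density of $X_A$ is $|A|$. Since $|\Psi(x)-\Psi(x')|\le\Psi(x-x')$,
the map $\Psi$ extends to a $1$-Lipschitz map $X_A\to Y_A$. It preserves
norms and commutes with restriction to any set of cells.

\begin{lemma}\label{lem:estimates}
  The spaces $X_A$ and $Y_A$ are superreflexive. For every $n\ge1$:
  \begin{enumerate}
  \item $Y_A$ has an upper $p_{n+1}$-estimate with constant $1$;
  \item $P_nX_A$ has an upper $p_n$-estimate with constant $1$;
  \item $(1-P_n)X_A$ has an upper $p_{n+1}$-estimate with constant
    $N_{n-1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $1\le r\le3/2$, then $u\mapsto\||u|^{1/r}\|^r$ satisfies the
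  triangle inequality, because it is a supremum of seminorms built with
  the exponents $2/r$, $3/(2r)$ and $4/r$. So $Y_A$ is $r$-convex with
  constant $1$, which gives (i).

  The space $Z_n$ is $r$-convex for $1\le r\le p_n$ and $r$-concave for
  $r\ge2$, with constants $1$. Thus disjointly supported vectors
  $x_t\in P_nX_A$ satisfy
  $\Psi(\sum x_t)\le(\sum\Psi(x_t)^{p_n})^{1/p_n}$, and (ii) follows
  from the convexity of $Y_A$. In the same way (iii) follows from
  $$\Psi\Big(\sum x_t\Big)\le N_{n-1}\Big(\sum\Psi(x_t)^{p_{n+1}}\Big)^{1/p_{n+1}}$$
  for disjointly supported $x_t\in(1-P_n)X_A$. At a cell with label
  $n'>n$ this inequality holds because $p_{n'}\ge p_{n+1}$. At a cell
  with label $n'<n$ it holds because
  $\|z\|_2\le\|z\|_{Z_{n'}}\le N_{n-1}\|z\|_2$.

  If $u$ is the sum of disjointly supported $u_t\in Y_A$, then
  $\sum\|u_t\|_2^4\le\|u\|_2^4$ and $\sum[u_t]^4\le[u]^4$. So $Y_A$ has
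  a lower $4$-estimate and is $5$-concave by Fact~\ref{fact:lattice}.
  Since the spaces $Z_n$ are $p_1$-convex and $5$-concave with constants
  $1$, the space $X_A$ inherits these two properties from $Y_A$.
  Superreflexivity follows from Fact~\ref{fact:lattice}.
\end{proof}

The next lemma is an ultrafilter version of the concentration inequality
of Kalton and Randrianarivony \cite[Thm~4.2]{KR}. We give the proof,
since we need it for arbitrary index sets.

\begin{lemma}\label{lem:conc}
  Let $Y$ be a reflexive sequence space which has an upper $r$-estimate
  with constant $C$. Let $I$ be a set with an ultrafilter, and let
  $g\colon I^N\to Y$ be such that changing any one variable changes $g$
  by at most $\delta$ in norm. Then
  $$\Lim\|g-\Lim g\|\le C\delta N^{1/r}.$$
\end{lemma}
\begin{proof}
  The function $g$ is bounded. For $l\le N$ let $g_l(s_1,\dots,s_l)$ be
  its iterated weak limit in the last $N-l$ variables, and put
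  $h_l=g_l-g_{l-1}$ for $l\ge1$. Then $g-\Lim g=\sum_lh_l$ and
  $\|h_l\|\le\delta$. For fixed $s_1,\dots,s_{l-1}$, the weak limit of
  $h_l$ in $s_l$ is zero.

  Let $\zeta>0$. Choose a finite set $G_l=G_l(s_1,\dots,s_l)$ of
  coordinates outside which $h_l$ has norm less than $\zeta$. Given
  $s_1,\dots,s_{l-1}$, the restriction of $h_l$ to
  $G_1\cup\dots\cup G_{l-1}$ has norm less than $\zeta$ for almost all
  $s_l$. So for almost all $(s_1,\dots,s_N)$, each $h_l$ is within
  $2\zeta$ of its restriction to $G_l\setminus(G_1\cup\dots\cup G_{l-1})$.
  These restrictions are disjointly supported and have norm at most
  $\delta$. Hence $\|\sum_lh_l\|\le C\delta N^{1/r}+2N\zeta$ almost
  everywhere.
\end{proof}

For the next definition and the two lemmas after it, fix structures $A$
and $B$ and a constant $K\ge1$. Put $\theta=(3600K^3)^{-2}$ and choose
an integer $m$, depending only on $K$, so large that
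\begin{equation}\label{eq:m}
  m^{1/3}>12K\qquad\text{and}\qquad 216K^2m^{-1/3}(2m)^{1/4}<\theta/2.
\end{equation}
Let $\Omega=(A^{<\omega})^{2m}$. Two elements of $\Omega$ are
\emph{neighbours} if they differ in exactly one of their $2m$ entries.
We say that $\sigma\in\Omega$ \emph{covers} a finite set $F\subseteq A$
if $F$ is contained in the range of each entry of $\sigma$.

\begin{definition}\label{def:weights}
  A \emph{system of weights for $B$} on a set $\Omega'\subseteq\Omega$
  assigns a number $\mu_\sigma(g)\ge0$ to every $\sigma\in\Omega'$ and
  every finite partial function $g$ from $A$ to $B$, so that the
  following hold for all $\sigma,\sigma'\in\Omega'$ and all finite
  $F\subseteq A$.
  \begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
  \item If $\mu_\sigma(g)>0$, then $g$ is a partial embedding. If
    $g\subseteq g'$, then $\mu_\sigma(g)\ge\mu_\sigma(g')$.
  \item $\sum_{g\in B^F}\mu_\sigma(g)\le36K^2$.
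  \item If $\sigma$ covers $F$, then $\mu_\sigma(g)\ge\theta$ for some
    $g\in B^F$.
  \item If $\sigma$ and $\sigma'$ are neighbours, then
    $\sum_{g\in B^F}|\mu_\sigma(g)-\mu_{\sigma'}(g)|\le216K^2m^{-1/3}$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:decode}
  If there is a system of weights for $B$ on all of $\Omega$, then
  $A\qo B$.
\end{lemma}
\begin{proof}
  Let $\U$ be an ultrafilter on $A^{<\omega}$ such that every element of
  $A$ occurs in $\U$-almost all tuples. Regard the entries of $\sigma$
  as $2m$ variables, take limits along $\U$, and put
  $\nu(g)=\Lim\mu_\sigma(g)$. For a finite $F\subseteq A$ let
  $$T_F=\{g\in B^F\mid\nu(g)\ge\theta/2\}.$$
  Properties (W1) and (W2) pass to $\nu$. So $T_F$ is a finite set of
  partial embeddings, and restriction maps $T_{F'}$ into $T_F$ whenever
  $F\subseteq F'$.

  To see that $T_F$ is non-empty, view $\mu_\sigma\rest B^F$ as an
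  element of $\ell_4(B^F)$. By (W4), Lemma~\ref{lem:conc} and
  \eqref{eq:m},
  $$\Lim\|(\mu_\sigma-\nu)\rest B^F\|_4\le216K^2m^{-1/3}(2m)^{1/4}<\theta/2.$$
  Almost all $\sigma$ cover $F$. Hence some $\sigma$ covers $F$ and
  satisfies $|\mu_\sigma(g)-\nu(g)|<\theta/2$ for all $g\in B^F$. The
  function $g$ which (W3) gives for this $\sigma$ belongs to $T_F$.

  An inverse system of non-empty finite sets over a directed set has a
  non-empty limit. So there is $h\colon A\to B$ with $h\rest F\in T_F$
  for all finite $F$, and such an $h$ is an embedding.
\end{proof}

For $\varepsilon\ge0$ let $\Omega_\varepsilon$ be the set of
$\sigma\in\Omega$ such that $\varepsilon\le N_n^{-1/p_n}$ for every label
$n$ which occurs in $R_\sigma$. Thus $\Omega_0=\Omega$, and each $\sigma$
belongs to $\Omega_\varepsilon$ for all sufficiently small
$\varepsilon$.

\begin{lemma}\label{lem:weights}
  If there is a $(K,\varepsilon)$-embedding $f\colon X_A\to X_B$, then
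  there is a system of weights for $B$ on $\Omega_\varepsilon$.
\end{lemma}
\begin{proof}
  We may assume $\varepsilon\le1$, since otherwise $\Omega_\varepsilon$
  is empty. Take variables $k_{e,l}$ ranging over $\omega$, one for each
  position $e\in m\times m$ and each $l<\omega$. They are ordered
  lexicographically, first by $e$ and then by $l$, and limits are taken
  along $\V$. The same variables are used for every $\sigma$.

  Let $\sigma\in\Omega_\varepsilon$. Write $c_e$ for the cell of
  $R_\sigma$ in position $e$, write $n_e$ for its label, and put
  $\delta_e=N_{n_e}^{-1/p_{n_e}}$. Consider the following $X_A$-valued
  function of finitely many variables:
  $$x_\sigma=\sum_{e\in m\times m}\ \delta_e\sum_{l<N_{n_e}}
  \mathbf 1_{(c_e,\;l+k_{e,l}N_{n_e})}.$$
  For all values of the variables, $\Psi(x_\sigma)$ is the characteristic
  function of $R_\sigma$. Define
  $$y_\sigma=f(x_\sigma)-\Lim f(x_\sigma),\qquad
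  w_\sigma=\Lim\Psi(y_\sigma),\qquad
  v_\sigma=\sum_eP_{n_e}w_\sigma.$$
  Here $y_\sigma$ is an $X_B$-valued function of the variables, while
  $w_\sigma$ and $v_\sigma$ are fixed vectors in $Y_B$.

  \begin{claim}\label{cl:vectors}
    For $\sigma,\sigma'\in\Omega_\varepsilon$ we have:
    \begin{enumerate}
    \item $\|w_\sigma-v_\sigma\|\le3K$, and $\|P_{n_e}v_\sigma\|_2\le6K$
      for all $e$; in particular $\|v_\sigma\|_2\le6Km$;
    \item $\|v_\sigma\|\ge m^{4/3}/2$;
    \item if $\sigma$ and $\sigma'$ are neighbours, then
      $\|v_\sigma-v_{\sigma'}\|_2\le12Km^{2/3}$.
    \end{enumerate}
  \end{claim}
  \begin{proof}
    For a bounded function $h$ of the variables, let $\Lim_{>e}h$ and
    $\Lim_{\ge e}h$ be its iterated limits in the variables $k_{e',l}$
    with $e'>e$ and $e'\ge e$ respectively. Put
    $\Delta_eh=\Lim_{>e}h-\Lim_{\ge e}h$, so that
    $h-\Lim h=\sum_e\Delta_eh$.

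    Changing one variable $k_{e,l}$ moves $x_\sigma$ by at most
    $\sqrt2\,\delta_e$. Since $\varepsilon\le\delta_e$, it moves each of
    $f(x_\sigma)$, $y_\sigma$ and $\Psi(y_\sigma)$ by at most
    $3K\delta_e$. This remains true after applying $\Lim_{>e}$. Fix the
    variables in positions before $e$, and apply Lemma~\ref{lem:conc} to
    the $N_{n_e}$ variables which occur in position $e$, using in turn
    parts (ii), (iii) and (i) of Lemma~\ref{lem:estimates}. Then take the
    limit in the earlier variables. In view of \eqref{eq:growth}, the
    result is
    \begin{align}
      \Lim\|P_{n_e}\Delta_ey_\sigma\|&\le3K,\label{eq:a}\\
      \Lim\|(1-P_{n_e})\Delta_ey_\sigma\|&\le3K2^{-n_e},\label{eq:b}\\
      \Lim\|\Delta_e\Psi(y_\sigma)\|&\le3K2^{-n_e}.\label{eq:c}
    \end{align}
    The labels $n_e$ are distinct, so $\sum_e2^{-n_e}\le1$.

    (i) Since $\Lim y_\sigma=0$, inequality \eqref{eq:b} allows us to
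    write
    $$y_\sigma=\sum_eP_{n_e}\Delta_ey_\sigma+z,\qquad\text{where }\Lim\|z\|\le3K.$$
    It follows that $\Lim\|(1-\sum_eP_{n_e})y_\sigma\|\le3K$ and, by
    \eqref{eq:a}, that $\Lim\|P_{n_e}y_\sigma\|\le6K$. These norms do not
    change if $y_\sigma$ is replaced by $\Psi(y_\sigma)$. Passing to the
    weak limit gives $\|w_\sigma-v_\sigma\|\le3K$ and
    $\|P_{n_e}v_\sigma\|_2\le\|P_{n_e}w_\sigma\|\le6K$.

    (ii) If two assignments $k$ and $k'$ differ in every variable which
    occurs in $x_\sigma$, then
    $\|x_\sigma(k)-x_\sigma(k')\|=\sqrt2\,m^{4/3}$. Therefore
    $$\|y_\sigma(k)\|+\|y_\sigma(k')\|\ge\sqrt2\,m^{4/3}-1.$$
    As $\V$ is non-principal, for each $k$ this holds for almost all
    $k'$. Taking limits first in $k'$ and then in $k$, we get
    $\Lim\|y_\sigma\|\ge m^{4/3}/\sqrt2-1/2$. By \eqref{eq:c},
    $\Lim\|\Psi(y_\sigma)-w_\sigma\|\le3K$. Together with (i) and
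    \eqref{eq:m} this gives
    $$\|v_\sigma\|\ge m^{4/3}/\sqrt2-7K\ge m^{4/3}/2.$$

    (iii) The sums defining $x_\sigma$ and $x_{\sigma'}$ have the same
    terms outside one row or one column of $m\times m$. The terms in that
    row or column add up to a vector of norm $m^{2/3}$ in each of the two
    sums. So for all values of the variables we have
    $\|x_\sigma-x_{\sigma'}\|\le2m^{2/3}$, hence
    $\|f(x_\sigma)-f(x_{\sigma'})\|\le3Km^{2/3}$, and hence
    $\|y_\sigma-y_{\sigma'}\|\le6Km^{2/3}$. It follows that
    $\|w_\sigma-w_{\sigma'}\|\le6Km^{2/3}$, and (i) finishes the proof.
  \end{proof}

  Next we show that a fixed proportion of $v_\sigma$ lies on a single
  grid of $B$.

  \begin{claim}\label{cl:grid}
    For every $\sigma\in\Omega_\varepsilon$ there is a grid
    $R\subseteq\Cell(B)$ of order $m$ such that
    $\|v_\sigma\rest R\|_2^2\ge m^2/(600K^2)$.
  \end{claim}
  \begin{proof}
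    Write $v=v_\sigma$. By \eqref{eq:m} we have
    $\|v\|_2\le6Km<m^{4/3}/2$, so Claim~\ref{cl:vectors}(ii) gives
    $[v]\ge m^{4/3}/2$. Since labels record $m$, only grids of order $m$
    meet the support of $v$, and these have $m^2$ cells. By H\"older's
    inequality, $\|v\rest S\|_{3/2}\le m^{1/3}\|v\rest S\|_2$ for every
    subset $S$ of a grid. Let $M$ be the supremum of $\|v\rest R\|_2^2$
    over all grids $R$. Then
    $$\frac{m^{16/3}}{16}\le[v]^4\le m^{4/3}M\|v\|_2^2\le36K^2m^{10/3}M,$$
    and so $M\ge m^2/(576K^2)$.
  \end{proof}

  Let $\sigma=(a_0,\dots,a_{m-1},b_0,\dots,b_{m-1})\in\Omega_\varepsilon$
  and $e=(i,j)$. A cell $c$ of $B$ with label $n_e$ has the form
  $(m,i,j,a',b')$ with $\tp(a',b')=\tp(a_i,b_j)$. Sending $a_i$ to $a'$
  and $b_j$ to $b'$, entry by entry, therefore defines a partial
  embedding $\pi_{\sigma,c}$ from $A$ to $B$. Put
  $$\mu_\sigma(g)=\frac1{m^2}\sum_e\ \sum\big\{v_\sigma(c)^2\mid
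  c\in\Cell(B),\ n(c)=n_e,\ g\subseteq\pi_{\sigma,c}\big\}.$$
  We check that this is a system of weights. Property (W1) is clear. For
  a fixed $F$, each cell contributes to at most one $g\in B^F$, so (W2)
  follows from $\|v_\sigma\|_2\le6Km$.

  For (W4), let $\sigma$ and $\sigma'$ be neighbours. Their grids differ
  in $m$ positions. By Claim~\ref{cl:vectors}(i), each of these
  positions contributes at most $36K^2/m^2$ to the total weight of $B^F$
  under $\mu_\sigma$, and likewise under $\mu_{\sigma'}$. In the other
  positions the labels agree and $\pi_{\sigma,c}=\pi_{\sigma',c}$. Hence
  \begin{align*}
    m^2\sum_{g\in B^F}|\mu_\sigma(g)-\mu_{\sigma'}(g)|
    &\le72K^2m+\sum_c|v_\sigma(c)^2-v_{\sigma'}(c)^2|\\
    &\le72K^2m+\|v_\sigma-v_{\sigma'}\|_2\,\|v_\sigma+v_{\sigma'}\|_2\\
    &\le72K^2m+144K^2m^{5/3}\le216K^2m^{5/3}.
  \end{align*}

  For (W3), suppose that $\sigma$ covers $F$. Let
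  $R=\{(m,i,j,a'_i,b'_j)\mid i,j<m\}$ be given by Claim~\ref{cl:grid}.
  For $g\in B^F$ let
  $$R^g=\{c\in R\mid v_\sigma(c)\ne0\text{ and }g\subseteq\pi_{\sigma,c}\},
  \qquad\Lambda_g=\|v_\sigma\rest R^g\|_2.$$
  The sets $R^g$ partition the support of $v_\sigma\rest R$. Let $I_g$
  and $J_g$ be the sets of rows and of columns which meet $R^g$. Suppose
  that $c\in R^g$ has position $(i,j)$. As $F$ lies in the range of
  $a_i$, the function $g$ is the restriction to $F$ of $a_i\mapsto a'_i$,
  so it is determined by $i$. In the same way it is determined by $j$.
  Thus the sets $I_g$ are pairwise disjoint, and so are the sets $J_g$.
  All values of $v_\sigma$ are at most $6K$ in modulus, whence
  $$\sum_g\Lambda_g\le6K\sum_g\sqrt{|I_g|\,|J_g|}\le6Km.$$
  On the other hand $\sum_g\Lambda_g^2\ge m^2/(600K^2)$. So some $g$ has
  $\Lambda_g\ge m/(3600K^3)$, and then
  $\mu_\sigma(g)\ge\Lambda_g^2/m^2\ge\theta$.
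\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $X_A$ be as in Definition~\ref{def:space}. It is superreflexive by
  Lemma~\ref{lem:estimates}.

  (i) An embedding of $A$ into $B$ induces an injection of $\Cell(A)$
  into $\Cell(B)$ which preserves labels. A set of cells $(m,i,j,a,b)$
  is contained in a grid if and only if they all have the same $m$,
  those with equal $i$ have equal $a$, and those with equal $j$ have
  equal $b$. This condition holds for a set if and only if it holds for
  its image. So the induced injection of the basis of $X_A$ into the
  basis of $X_B$ extends to a linear isometry. Its range is the range of
  a coordinate projection.

  (ii) We use the Cantor--Bernstein argument for unconditional bases
  (cf.~\cite{Woj}). Let $\varphi$ and $\psi$ be the injections between
  the two bases given by (i). There are partitions
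  $\Gamma_0\cup\Gamma_1$ of the basis of $X_A$ and
  $\Gamma'_0\cup\Gamma'_1$ of the basis of $X_B$ such that
  $\varphi[\Gamma_0]=\Gamma'_0$ and $\psi[\Gamma'_1]=\Gamma_1$. The
  bijection which equals $\varphi$ on $\Gamma_0$ and $\psi^{-1}$ on
  $\Gamma_1$ is isometric on the span of each piece. Hence it extends to
  an isomorphism $T$ with $\|T\|,\|T^{-1}\|\le2$.

  (iii) Apply Lemma~\ref{lem:weights} with $\varepsilon=0$, and then
  Lemma~\ref{lem:decode}.

  (iv) Let $f\colon X_A\to X_B$ be a $(K,\varepsilon)$-embedding. For
  $t<\omega$ the map $x\mapsto2^{-t}f(2^tx)$ is a
  $(K,2^{-t}\varepsilon)$-embedding. Lemma~\ref{lem:weights} gives a
  system of weights $\mu^t$ for $B$ on $\Omega_{2^{-t}\varepsilon}$, with
  $m$ independent of $t$. For each $\sigma\in\Omega$, the function
  $\mu^t_\sigma$ is defined for all large $t$. If $F$ is finite and
  $g\colon F\to B^*$ is represented by functions $g_t\colon F\to B$, put
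  $$\mu_\sigma(g)=\lim_{t\to\V}\mu^t_\sigma(g_t).$$
  This does not depend on the representatives. Property (W1) holds for
  $\mu$ by \L o\'s's theorem. Finitely many distinct elements of
  $(B^*)^F$ have distinct representatives for almost all $t$, so all
  finite partial sums in (W2) and (W4) obey the required bounds. For
  (W3), choose a witness $g_t$ for each large $t$. Thus $\mu$ is a system
  of weights for $B^*$ on $\Omega$, and Lemma~\ref{lem:decode}, applied
  to $B^*$, gives $A\qo B^*$.
\end{proof}

\section{Corollaries to Theorem~\ref{thm:main}}
\label{sec:cor}

\subsection{$\Sii$-completeness of $\ilin$ and $\iLip$}

The first corollary holds without any cardinal arithmetic.

\begin{corollary}\label{cor:reduction}
  Let $\kappa$ be an infinite cardinal. There is a map
  $\Phi\colon\Mod^\kappa\to\Ban^\kappa$ such that $\Phi(A)$ codes $X_A$
  and each coordinate of $\Phi(A)$ depends on finitely many coordinates
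  of $A$. It reduces $\qo$ to each of $\qcomp$, $\qlin$ and $\qLip$, and
  it reduces $\approx$ to each of $\ilin$ and $\iLip$. For regular
  $\kappa$ it is continuous.
\end{corollary}
\begin{proof}
  The set $\Cell(A)\times\omega$ is the same for all $A$ with domain
  $\kappa$. Fix a bijection between it and $\kappa$, and use it to
  identify the vectors $d_\alpha$ with the basis of $X_A$. Let $\Phi(A)$
  be the restriction of the norm of $X_A$ to $D$. The norm of a given
  $d\in D$ depends only on the labels of finitely many cells, and so on
  finitely many atomic facts about $A$. This also gives continuity. The
  reductions follow from parts (i)--(iii) of Theorem~\ref{thm:main}.
\end{proof}

We combine this with the following result.

\begin{theorem}[Calderoni, Mildenberger and Motto Ros \cite{CMM}]\label{thm:CMM}
  If $\kappa=\kappa^{<\kappa}>\omega$, then embeddability of graphs with
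  domain $\kappa$ is a $\Sii$-complete quasi-order. \qed
\end{theorem}

\begin{theorem}\label{thm:complete}
  Let $\kappa=\kappa^{<\kappa}>\omega$. On Banach spaces of density
  $\kappa$:
  \begin{enumerate}
  \item isomorphism and Lipschitz isomorphism are $\Sii$-complete
    equivalence relations;
  \item isomorphic, complemented and Lipschitz embeddability are
    $\Sii$-complete quasi-orders, and so the three bi-embeddability
    relations are $\Sii$-complete equivalence relations.
  \end{enumerate}
  The reductions can be chosen to take values among superreflexive
  spaces with a $1$-unconditional basis.
\end{theorem}
\begin{proof}
  The relations are $\Sii$ by Fact~\ref{fact:analytic}. By
  Theorem~\ref{thm:CMM}, both $\qo$ and $\approx$ are $\Sii$-complete on
  graphs. Compose with the map of Corollary~\ref{cor:reduction}.
\end{proof}

\begin{xrem}
  For $\kappa=\omega$ one can replace Theorem~\ref{thm:CMM} by the
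  theorem of Louveau and Rosendal~\cite{LR} that embeddability of
  countable graphs is a complete analytic quasi-order. This gives another
  proof of the corresponding results of~\cite{FLR}.
\end{xrem}

\subsection{Vop\v{e}nka's principle}

Vop\v{e}nka's principle says that in every proper class of structures of
a common set-sized vocabulary, some member embeds into another. If it
fails, then it fails for a class of structures with one binary relation
\cite[Ch.~6]{AR}. As usual, statements about classes are read as schemes.

\begin{corollary}\label{cor:VP}
  The following are equivalent.
  \begin{enumerate}
  \item Vop\v{e}nka's principle.
  \item Every proper class of Banach spaces has distinct members $X$ and
    $Y$ with $X\qlin Y$.
  \item Every proper class of superreflexive spaces with
    $1$-unconditional bases has distinct members $X$ and $Y$ with
    $X\qLip Y$.
  \end{enumerate}
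\end{corollary}
\begin{proof}
  A Banach space is a structure with addition, an operation for each
  scalar, and a predicate $\|x\|\le r$ for each rational $r$. Embeddings
  of these structures are linear isometries, so (i) implies (ii).
  Clearly (ii) implies (iii). If (i) fails, take a proper class of binary
  relations none of which embeds into another. Only countably many of
  them are finite, and we discard those. By Theorem~\ref{thm:main}(iii),
  the spaces $X_A$ for $A$ in the remaining class refute (iii).
\end{proof}

\section{The case of uniform homeomorphism}
\label{sec:uniform}

From a coarse Lipschitz embedding, Theorem~\ref{thm:main} recovers only
an embedding into an ultrapower. In this section we show that this is
enough to recognize stationary sets. For $S,T\subseteq\kappa$ write
$S\qo^{\omega_1}T$ if the ordinals of cofinality $\omega_1$ in
$S\setminus T$ form a non-stationary set.

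\begin{theorem}\label{thm:uniform}
  Suppose that $\kappa=\kappa^{<\kappa}>\omega$ and that
  $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. Then there is a
  continuous map $2^\kappa\to\Ban^\kappa$ which reduces $\qo^{\omega_1}$
  to $\qcrs$ and reduces the symmetrization of $\qo^{\omega_1}$ to
  $\iuni$.
\end{theorem}
\begin{proof}
  Note that $\kappa>2^\omega\ge\omega_1$. We first add to every
  $S\subseteq\kappa$ a fixed non-stationary set, which leaves room for
  moving ordinals upwards; this idea is taken from the reduction to
  dense linear orders in~\cite{HKM}. Let $\hat S$ be the set of
  $\delta<\kappa$ of cofinality $\omega_1$ such that either $\delta\in S$
  or $\delta$ is not closed under ordinal addition.

  A \emph{ladder} is a subset of $\kappa$ of order type $\omega_1$. The
  domain of the structure $A_S$ is the disjoint union of $\kappa$ and the
  set of ladders with supremum in $\hat S$. Its relations are the order
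  on $\kappa$ and membership between ordinals and ladders.

  \begin{claim}\label{cl:forward}
    If $S\qo^{\omega_1}T$, then $A_S\qo A_T$.
  \end{claim}
  \begin{proof}
    Choose a club $C$ of ordinals closed under addition such that every
    point of $S\cap C$ of cofinality $\omega_1$ lies in $T$. Define a
    strictly increasing map $h\colon\kappa\to\kappa$ by
    $$h(\xi)=\min(C\setminus(\xi+1))+\xi.$$
    Let $\delta\in\hat S$. If $C\cap\delta$ is unbounded in $\delta$, then
    $\delta\in C\cap S$ and $\sup h[\delta]=\delta\in\hat T$. Otherwise
    $\sup h[\delta]=\gamma+\delta$, where $\gamma=\min(C\setminus\delta)$.
    This ordinal has cofinality $\omega_1$ and is not closed under
    addition, because $\delta\le\gamma<\gamma+\delta$. So it also belongs
    to $\hat T$. Therefore $h$, extended to ladders by $x\mapsto h[x]$,
    embeds $A_S$ into $A_T$.
  \end{proof}

  \begin{claim}\label{cl:backward}
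    If $A_S\qo(A_T)^*$, then $S\qo^{\omega_1}T$.
  \end{claim}
  \begin{proof}
    Let $h$ be an embedding. Ordinals are the elements in the field of
    the order, and ladders are the elements which have members. So for
    $\xi<\kappa$ we can represent $h(\xi)$ by some
    $h_\xi\in\kappa^\omega$, and the image of a ladder by a sequence of
    ladders. Let $\beta<\kappa$. Since $h$ is injective, there are at most
    $|\beta+1|^\omega<\kappa$ ordinals $\xi$ such that $h_\xi(t)\le\beta$
    for $\V$-almost all $t$. Let $s(\beta)<\kappa$ be greater than all of
    them. Let $C$ be the club of ordinals closed under addition, under
    $s$ and under $\xi\mapsto\sup_th_\xi(t)$.

    Suppose that some $\delta\in C\cap(S\setminus T)$ has cofinality
    $\omega_1$. Then $\delta\in\hat S\setminus\hat T$. Take a ladder $x$
    with supremum $\delta$, and represent $h(x)$ by ladders $x_t$ of
    $A_T$. For each $t$ we have $\sup x_t\ne\delta$, so either
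    $\sup x_t<\delta$ or $x_t\cap\delta$ is countable. As $\delta$ has
    uncountable cofinality, there is one $\beta<\delta$ with
    $x_t\cap\delta\subseteq\beta$ for all $t$. Choose $\xi\in x$ above
    $s(\beta)$. For almost all $t$ we then have both $h_\xi(t)\in x_t$ and
    $\beta<h_\xi(t)<\delta$, which is impossible.
  \end{proof}

  There are $\kappa^{\omega_1}=\kappa$ ladders. Fix an enumeration of all
  ordinals below $\kappa$ and all ladders in order type $\kappa$, and use
  the induced enumeration of $A_S$ to regard it as an element of
  $\Mod^\kappa$. Whether a ladder belongs to $A_S$ depends on one
  coordinate of $S$, and $\kappa$ is regular, so $S\mapsto A_S$ is
  continuous. Hence $S\mapsto\Phi(A_S)$ is continuous by
  Corollary~\ref{cor:reduction}.

  By the two claims and parts (i) and (iv) of Theorem~\ref{thm:main},
  this map reduces $\qo^{\omega_1}$ to $\qcrs$. If
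  $S\qo^{\omega_1}T\qo^{\omega_1}S$, then $X_{A_S}\ilin X_{A_T}$ by part
  (ii), so the two spaces are uniformly homeomorphic. Conversely, a
  uniform homeomorphism gives coarse Lipschitz embeddings in both
  directions, and therefore $S\qo^{\omega_1}T\qo^{\omega_1}S$.
\end{proof}

In the constructible universe this lower bound is already maximal.

\begin{theorem}[Hyttinen, Kulikov and Moreno {\cite[Thm~3.1]{HKM}}]\label{thm:HKM}
  Assume $V=L$ and let $\kappa>\omega_1$ be regular. Then
  $\qo^{\omega_1}$ is a $\Sii$-complete quasi-order. \qed
\end{theorem}

\begin{corollary}[$V=L$]\label{cor:L}
  Let $\kappa$ be a regular uncountable cardinal, and suppose that it is
  not the successor of a cardinal of cofinality $\omega$. On Banach
  spaces of density $\kappa$, uniform homeomorphism is a $\Sii$-complete
  equivalence relation and coarse Lipschitz embeddability is a
  $\Sii$-complete quasi-order.
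\end{corollary}
\begin{proof}
  By GCH, $\kappa$ satisfies the hypotheses of Theorem~\ref{thm:uniform}.
  Combine that theorem with Theorem~\ref{thm:HKM} and
  Fact~\ref{fact:analytic}.
\end{proof}

For $\kappa=\omega_1$ a different argument would be needed. The
ultrapower $B^*$ is $\aleph_1$-saturated, so a structure of size
$\aleph_1$ embeds into it as soon as all its finite substructures embed
into $B$.

\end{document}
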